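\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\fol}{{\mathcal{F}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fibered foliations and fillable contact structures]{Fibered
  symplectic foliations can be perturbed into fillable contact
  structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

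\begin{abstract}
  Eliashberg and Thurston showed that taut foliations on
  $3$--manifolds can be approximated by weakly fillable contact
  structures.  We prove such a theorem in every odd dimension for the
  foliations obtained from a taut one by a tower of surface bundles
  with fibers of positive genus.  In dimension~$5$ we also allow
  singular fibers and find the exact obstruction: if a closed
  symplectic $4$--manifold $(F,\omega)$ is a Lefschetz fibration over a
  surface of positive genus, then $F\times\S^1$ carries a contact
  structure dominated by $\omega$ if and only if $F$ contains no
  symplectic sphere of square $0$ or $-1$.
\end{abstract}

\maketitle

Destroying fillability is easy.  Building on examples of Presas
\cite{Presas}, Niederkr\"uger and van~Koert \cite{NvK} showed that a
modification in a small ball is enough to create a plastikstufe
\cite{Nie} in any contact manifold, and by \cite{BEM} overtwisted
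contact structures exist whenever homotopy theory allows it.  It is
much harder to start with a given symplectic manifold and to find a
contact structure on its boundary that it fills.  In dimension~$3$,
the main tool for this is the perturbation of foliations.  To state
the result, and to ask for it in other dimensions, we use the
following notion of Massot, Niederkr\"uger and Wendl \cite{MNW}.

\begin{defi}
  Let $\alpha$ be a positive contact form on an oriented manifold of
  dimension $2n+1$.  A $2$--form $\omega$ \textbf{dominates}
  $\xi=\ker\alpha$ if
  \begin{equation*}
    \alpha\wedge(\omega+t\,d\alpha)^n>0\quad\text{for all $t\ge0$}\;.
  \end{equation*}
  This is a pointwise condition, and it does not depend on the choice
  of $\alpha$.  A compact symplectic manifold is a \textbf{weak
    filling} of a contact structure on its boundary if the symplectic
  form dominates it.
\end{defi}

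Weakly fillable contact manifolds are tight (\cite{MNW} for
semipositive fillings, \cite{SSZ} in general).  In what follows,
foliations are smooth, cooriented and of codimension one.

\begin{theorem}[Eliashberg, Thurston \cite{ET}]\label{thm:ET}
  Every foliation on a closed connected oriented $3$--manifold, except
  the foliation of $\S^2\times\S^1$ by spheres, is a $C^0$--limit of
  positive contact structures and of negative ones.
\end{theorem}

For a taut foliation there is a closed $2$--form that is positive on
the leaves, and it dominates the nearby contact structures.  In higher
dimensions domination does not follow from closeness.  Deformations of
foliations into contact structures have been studied in
\cite{AW,BM}.  The basic examples with domination come from products:
Bourgeois \cite{Bourgeois} constructed contact structures on
$N\times\T^2$ for every closed contact manifold $N$, branched covers
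give those on $N\times\Sigma_g$ (\cite{Geiges}, see also
\cite{Presas}), and both constructions preserve weak fillability
\cite{MNW,LMN,Gironella}.

In this paper we replace these products by arbitrary families of
surfaces.  The idea is that a second order correction averages the
contact condition over each fiber.  What remains is an inequality for
a section of a flat bundle of cohomology groups, and this inequality
is solved by approximately holomorphic sections.

Let $\pi\colon Y\to N$ be a submersion with oriented $2$--dimensional
fibers, and let $\omega\in\Lambda^2T_y^*Y$ be positive on the fiber.
Then $d\pi$ identifies the $\omega$--orthogonal complement of the
fiber with $T_{\pi(y)}N$.  We call the restriction $\bar\omega$ of
$\omega$ to this space the \emph{reduction} of $\omega$.

\begin{theorem}\label{thm:bundles}
  Let $(N,\alpha)$ be a closed contact manifold of dimension at
  least~$3$, and let $\pi\colon Y\to N$ be an oriented bundle of closed
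  connected surfaces of genus $h\ge1$.  There is a smooth family of
  $1$--forms $\alpha_\epsilon$ on $Y$, starting at $\pi^*\alpha$, that
  are contact for small $\epsilon>0$.

  Moreover, let $\K\subset\Lambda^2T^*Y$ be a compact set of forms
  that are positive on the fibers and whose reductions dominate
  $\ker\alpha$.  For small $\epsilon>0$, every element of $\K$
  dominates $\ker\alpha_\epsilon$.
\end{theorem}

\begin{coro}
  Let $(W,\omega)$ be a weak filling of dimension at least~$4$, and
  let $X\to W$ be an oriented bundle of closed surfaces of positive
  genus whose fiber is non-zero in $H_2(X;\R)$.  Then $X$ is a weak
  filling of a contact structure on $\partial X$.
\end{coro}
\begin{proof}
  By Thurston's construction \cite{Thurston} there is a closed
  $2$--form $\tau$ on $X$ that is positive on the fibers.  For small
  $\delta>0$, the form $\pi^*\omega+\delta\tau$ is symplectic, and its
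  reductions along $\partial X$ are close to $\omega$.  Apply
  Theorem~\ref{thm:bundles}.
\end{proof}

Consider now a tower $Y=Y_r\to\dotsb\to Y_1\to Y_0$ of bundles as in
Theorem~\ref{thm:bundles} over a closed $3$--manifold, and let $\fol$
be the pull-back to $Y$ of a foliation $\fol_0$ on $Y_0$.  Let $V_j$ be
the tangent bundle of the fibers of $Y_r\to Y_{r-j}$, and put
$V_{r+1}=T\fol$.  We call a $2$--form $\omega$ \emph{positive} if
$\omega^j>0$ on $V_j$ for $j=1,\dotsc,r+1$.  Thurston's construction
gives closed positive forms if $\fol_0$ is taut and the fiber of each
bundle is non-zero in real homology.  The second condition is
automatic for genus at least~$2$.

\begin{coro}\label{cor:tower}
  Assume that $\fol_0$ is not the foliation of $\S^2\times\S^1$ by
  spheres, and let $\omega$ be a closed positive $2$--form on $Y$.
  There are contact structures $\xi_+$ on $Y$ and $\xi_-$ on $-Y$ that
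  are arbitrarily $C^0$--close to $T\fol$ and are dominated by
  $\omega$.  The manifold $[-1,1]\times Y$ is a weak filling of
  $(Y,\xi_+)\sqcup(-Y,\xi_-)$, so that both structures are tight.
\end{coro}

The exception in Theorem~\ref{thm:ET} is caused by spheres in the
leaves.  In higher dimensions a single exceptional sphere in a leaf
can have the same effect.  Our main result says that for a large class
of $4$--dimensional leaves there is no other obstruction.

\begin{defi}
  A \textbf{symplectic Lefschetz fibration} is a map with connected
  fibers from a closed connected symplectic $4$--manifold $(F,\omega)$
  onto a closed oriented surface $B$ such that:
  \begin{itemize}
  \item The form $\omega$ is positive on the fibers at all regular
    points.
  \item The critical points lie in distinct fibers.  Near each of them
    the map is $w=z_1z_2$ in oriented complex coordinates, and
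    $\omega$ is a positive $(1,1)$--form at the critical point.
  \end{itemize}
\end{defi}

\begin{theorem}\label{thm:main}
  Let $(F,\omega)\to B$ be a symplectic Lefschetz fibration over a
  surface of positive genus.  The following are equivalent.
  \begin{itemize}
  \item[(1)] There is no embedded symplectic sphere of square $0$ or
    $-1$ in $F$.
  \item[(2)] The foliation of $F\times\S^1$ by the slices
    $F\times\{\theta\}$ is a $C^\infty$--limit of contact structures
    dominated by $\omega$.
  \item[(3)] Some contact structure on $F\times\S^1$ is dominated by
    $\omega$.
  \end{itemize}
  If they hold, then $F\times\Sigma$ with a product symplectic form is
  a weak filling for every compact oriented surface $\Sigma$ with
  boundary.
\end{theorem}

\begin{remark}
  It is natural to hope that every foliation with a closed leafwise
  symplectic form can be perturbed into a dominated contact structure
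  unless holomorphic spheres prevent it.  We do not prove this.  Our
  construction uses the first cohomology of the fibers and of the
  base, and it says nothing about simply connected leaves.  We do not
  know the answer for the product of a $K3$ surface with a circle.
\end{remark}

\section{The contact condition to second order}\label{sec:second}

Let $(N,\alpha)$ be a contact manifold of dimension $2n+1$ with Reeb
field $R$.  Fix a complex structure $J$ on $\xi=\ker\alpha$ that is
compatible with $d\alpha$, and write $e_1,Je_1,\dotsc,e_n,Je_n$ for a
local unitary frame.  Let $\pi\colon Y\to N$ be a smooth map from an
oriented manifold of dimension $2n+3$, and put $a=\pi^*\alpha$.  We
call a $1$--form $\beta$ on $Y$ \emph{vertically closed} if it is
closed on the regular part of each fiber, that is, if
$a\wedge(da)^n\wedge d\beta=0$.  For such a $\beta$ and an arbitrary
$1$--form $\gamma$, set
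\begin{equation}\label{eq:ansatz}
  \alpha_\epsilon=a+\epsilon\,\beta+\epsilon^2\,\gamma\;.
\end{equation}
Since $(da)^{n+1}=0$, we obtain
\begin{equation}\label{eq:expansion}
  \alpha_\epsilon\wedge(d\alpha_\epsilon)^{n+1}
  =(n+1)\,\epsilon^2\,\Theta(\beta,\gamma)+O(\epsilon^3)\;,
\end{equation}
where
\begin{equation*}
  \Theta(\beta,\gamma)=\beta\wedge d\beta\wedge(da)^n
  +\frac n2\,a\wedge(da)^{n-1}\wedge(d\beta)^2
  +a\wedge(da)^n\wedge d\gamma\;.
\end{equation*}
At regular points of $\pi$ we can write
$\Theta(\beta,\gamma)=a\wedge(da)^n\wedge(Q_\beta+d\gamma)$ with a
unique $2$--form $Q_\beta$ along the fibers.

\begin{remark}\label{rem:patching}
  For a function $\chi$ on $N$ we have
  $a\wedge(da)^n\wedge\pi^*d\chi=0$.  Hence vertically closed forms
  can be glued by partitions of unity on $N$.  For the same reason,
  $\Theta(\beta,\sum\chi_i\gamma_i)=\sum\chi_i\,\Theta(\beta,\gamma_i)$
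  for such a partition.  So once $\beta$ is fixed, it is enough to
  find $\gamma$ locally over $N$.
\end{remark}

Assume for the next proposition that $\pi$ is a bundle whose fiber $C$
is a compact connected oriented surface.  If $C$ has boundary, we
assume that $\beta$ vanishes near the boundary.  The groups
$H^1(C,\partial C;\R)$ form a vector bundle $H\to N$ with a flat
connection $\nabla$ and a parallel skew form
\begin{equation*}
  \Omega(u,v)=-\int_Cu\wedge v\;.
\end{equation*}
The classes of $\beta$ on the fibers define a section $\sigma$ of $H$,
and every section is obtained in this way.

\begin{propo}\label{prop:average}
  The integral of $Q_\beta$ over a fiber is equal to
  \begin{equation*}
    q(\sigma):=\Omega(\sigma,\nabla_R\sigma)
    +\sum_{j=1}^n\Omega(\nabla_{e_j}\sigma,\nabla_{Je_j}\sigma)\;.
  \end{equation*}
  If $C$ is closed and $q(\sigma)>0$, then there is a $\gamma$ with
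  $\Theta(\beta,\gamma)>0$.
\end{propo}
\begin{proof}
  Let $\pi_*$ denote integration over the fibers, and put
  $\vartheta=\pi_*(\beta\wedge d\beta)$.  Since $\pi_*$ commutes with
  $d$,
  \begin{align*}
    \pi_*\Theta(\beta,0)&=\vartheta\wedge(d\alpha)^n
    +\frac n2\,\alpha\wedge(d\alpha)^{n-1}\wedge d\vartheta\\
    &=\Bigl(\vartheta(R)+\frac12\sum_jd\vartheta(e_j,Je_j)\Bigr)\,
    \alpha\wedge(d\alpha)^n\;.
  \end{align*}
  It is therefore enough to show that
  $\vartheta=\Omega(\sigma,\nabla\sigma)$.  In a local trivialization
  write $\beta=\beta_0+dg+\mu$.  Here $\beta_0=\sum f_iu_i$ with
  functions $f_i$ on $N$ and closed $1$--forms $u_i$ on $C$, the form
  $\mu$ vanishes on vertical vectors, and all terms vanish near
  $\partial C$.  The difference
  $\beta\wedge d\beta-\beta_0\wedge d\beta_0$ is the sum of
  \begin{equation*}
    dg\wedge d\beta=d(g\,d\beta)\;,\qquad\mu\wedge d\beta\;,\qquad
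    \beta_0\wedge d\mu=d\beta_0\wedge\mu-d(\beta_0\wedge\mu)\;.
  \end{equation*}
  Each of these has fiber integral zero, because $d\beta$, $d\beta_0$
  and $\mu$ restrict to zero on the fibers.  Hence
  $\vartheta=\sum f_i\,df_j\,\Omega(u_i,u_j)$, as claimed.

  For the second statement, choose area forms $\nu$ of total area $1$
  on the fibers.  The form $q(\sigma)\,\nu-Q_\beta$ is exact on each
  fiber.  Hodge theory gives a smooth family of primitives, and any
  extension of this family to a $1$--form $\gamma$ on $Y$ will do.
\end{proof}

Away from critical points, domination needs no further work.

\begin{propo}\label{prop:domination}
  Let $\K\subset\Lambda^2T^*Y$ be a compact set lying over regular
  points of $\pi$ at which $\Theta(\beta,\gamma)>0$.  Assume that its
  elements are positive on the fibers and that their reductions
  dominate $\xi$.  Then for small $\epsilon>0$, the form
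  $\alpha_\epsilon$ is contact at these points, and its kernel is
  dominated by every $\omega\in\K$.
\end{propo}
\begin{proof}
  Write $\alpha_\epsilon\wedge(\omega+t\,d\alpha_\epsilon)^{n+1}
  =P_\epsilon(t)+t^{n+1}\,\alpha_\epsilon\wedge(d\alpha_\epsilon)^{n+1}$,
  where $P_\epsilon$ is a polynomial of degree at most $n$.  The
  coefficient of $t^{n+1}$ is positive by~\eqref{eq:expansion}.  For
  $\epsilon=0$ we have
  \begin{equation*}
    P_0(t)=(n+1)\,\pi^*\bigl(\alpha\wedge(\bar\omega+t\,d\alpha)^n\bigr)
    \wedge\omega\;.
  \end{equation*}
  Thus $P_0(t)/(1+t)^n$ is positive on the compact set
  $\K\times[0,\infty]$, and this remains true for
  $P_\epsilon(t)/(1+t)^n$ if $\epsilon$ is small.
\end{proof}

\section{Surface bundles over contact manifolds}\label{sec:bundles}

To solve $q(\sigma)>0$ we use the contact version of Donaldson's
transversality theorem.  Let $N$ be closed with $n\ge1$, let $E\to N$
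be a Hermitian vector bundle with a unitary connection $D$, and put
$D^k=D-ik\alpha$.  A sequence of sections $s_k$ of $E$ is
\emph{asymptotically holomorphic} if
\begin{equation*}
  \abs{s_k}+\abs{\bar\partial s_k}=O(1)\;,\qquad
  \abs{D^ks_k}+\abs{D^k\bar\partial s_k}=O(\sqrt k)\;,\qquad
  \abs{D^kD^ks_k}=O(k)\;,
\end{equation*}
where $\bar\partial s_k$ is the antilinear part of $Ds_k|_\xi$.

\begin{theorem}[Ibort, Mart\'inez-Torres, Presas \cite{IMP}]\label{thm:IMP}
  Let $E$ have rank between $1$ and $n$.  For every asymptotically
  holomorphic sequence $s_k^0$ (for example zero) and every
  $\delta>0$, there are an asymptotically holomorphic sequence $s_k$
  and a constant $c>0$ such that for large $k$ we have
  $\abs{s_k-s_k^0}\le\delta$ and
  \begin{equation}\label{eq:transverse}
    k\,\abs{s_k}^2+\sum_j\abs{D_{e_j}s_k}^2\ge c\,k\;.
  \end{equation}
\end{theorem}

Inequality~\eqref{eq:transverse} is a weak form of the uniform
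transversality along $\xi$ proved in \cite{IMP}.

\begin{propo}\label{prop:positive}
  Let $\Phi\colon E\to H$ be a real linear bundle map, defined near a
  compact set $Z\subset N$, such that $\Omega(\Phi u,\Phi(iu))>0$ for
  $u\ne0$.  Then $q(\Phi s_k)>0$ on $Z$ for large $k$.
\end{propo}
\begin{proof}
  We have $\nabla(\Phi s_k)=\Phi(Ds_k)+O(1)$, as well as
  $D_Rs_k=iks_k+O(\sqrt k)$ and $D_{Je_j}s_k=iD_{e_j}s_k+O(1)$.  Hence
  \begin{equation*}
    q(\Phi s_k)=k\,\Omega\bigl(\Phi s_k,\Phi(is_k)\bigr)
    +\sum_j\Omega\bigl(\Phi D_{e_j}s_k,\Phi(iD_{e_j}s_k)\bigr)
    +O(\sqrt k)\;,
  \end{equation*}
  and this is positive by~\eqref{eq:transverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
  The bundle $(H,\Omega)$ is symplectic of real rank $2h>0$.  Choose a
  compatible complex structure on it.  If $h\le n$, let $E=H$.  If
  $h>n$, a generic section of $H$ has no zeros, and we let $E$ be the
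  complex line it spans.  Proposition~\ref{prop:positive}, applied to
  the inclusion $E\subset H$, gives a section $\sigma$ with
  $q(\sigma)>0$.  Represent $\sigma$ by a vertically closed form
  $\beta$, and choose $\gamma$ by Proposition~\ref{prop:average}.  By
  Equation~\eqref{eq:expansion} and
  Proposition~\ref{prop:domination}, the forms~\eqref{eq:ansatz} have
  the required properties.
\end{proof}

For $Y=N\times\T^2$, the function $s_k$ is the one from which Giroux
and Mohsen obtain an open book \cite{Giroux}.  One can then take
$\gamma=0$, and \eqref{eq:ansatz} is essentially the form of Bourgeois
\cite{Bourgeois}.

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
  Let $\phi$ be a $1$--form defining $\fol_0$.  We show by induction
  on $r$ that for every compact set $\K\subset\Lambda^2T^*Y_r$ of
  positive forms, there are contact forms arbitrarily $C^0$--close to
  the pull-back of $\phi$ whose kernels are dominated by all elements
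  of $\K$.  For $r=0$, domination of $\ker\alpha$ only means
  $\alpha\wedge\omega>0$, so the claim follows from
  Theorem~\ref{thm:ET}.  For $r>0$, the reductions of the elements of
  $\K$ form a compact set of positive forms on $Y_{r-1}$.  Apply the
  induction hypothesis to this set, and then
  Theorem~\ref{thm:bundles}.  The same argument works for $-Y$ and
  $-\phi$.

  For small $\delta>0$, the form $\omega+d(t\phi)$ is symplectic on
  $[-\delta,\delta]\times Y$, and its restrictions
  $\omega\pm\delta\,d\phi$ to the two boundary components are
  positive.  We apply the claim to the values of $\omega$ and of
  $\omega\pm\delta\,d\phi$.
\end{proof}

\section{Symplectic spheres obstruct domination}\label{sec:spheres}

The implication $(2)\Rightarrow(3)$ of Theorem~\ref{thm:main} is
trivial.  The implication $(3)\Rightarrow(1)$ is a standard use of the
maximum principle, and it does not need a fibration.

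\begin{propo}
  If a closed symplectic $4$--manifold $(F,\omega)$ contains an
  embedded symplectic sphere $S$ of square $0$ or $-1$, then no
  contact structure on $F\times\S^1$ is dominated by $\omega$.
\end{propo}
\begin{proof}
  Otherwise $W=F\times\D^2$ is a weak filling.  By
  \cite[Theorem~D]{MNW}, it has a tame almost complex structure for
  which the boundary is strictly pseudoconvex.  No closed non-constant
  holomorphic curve meets a small collar of $\partial W$.  Keeping the
  structure fixed on this collar, and using that $6$--manifolds are
  semipositive, we obtain genus zero Gromov--Witten invariants of $W$
  as in \cite[Chapters~6 and~7]{MS}.

  If $S\cdot S=0$, let $Z$ be a point of $S$.  If $S\cdot S=-1$, let
  $Z\subset F$ be a surface that is homologous and transverse to $S$.
  The invariant counting spheres in the class $[S]$ through
  $Z\times\{0\}$ vanishes, because this cycle can be moved into the
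  collar.

  On the other hand, we can take the almost complex structure to be
  $J_F\oplus i$ near $F\times\{0\}$, where $S$ is $J_F$--holomorphic.
  Closed curves in $W$ have intersection number zero with
  $F\times\{0\}$.  By positivity of intersections, a stable map that
  meets this hypersurface lies in it.  Now consider a stable map to
  $F$ in the class $[S]$ that meets $Z$.  Again by positivity of
  intersections, it has $S$ as a component, and by comparing areas it
  has no other non-constant component.  The sphere $S\times\{0\}$ is
  regular, since its normal bundle is a sum of line bundles of degree
  at least $-1$, and the evaluation map is transverse to
  $Z\times\{0\}$ there.  So the invariant is $1$ in the first case and
  $Z\cdot S=-1$ in the second.  This is a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We still have to show $(1)\Rightarrow(2)$.  We will apply
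Section~\ref{sec:second} with $n=1$ to the map
\begin{equation*}
  \pi\colon Y=F\times\S^1\longrightarrow N=B\times\S^1\;.
\end{equation*}
Let $h$ be the genus of the regular fibers.  A regular fiber has
square $0$, and the two components of a reducible fiber have square
$-1$.  Condition~(1) therefore leaves two cases:
\begin{itemize}
\item $h\ge2$, and the normalization of every irreducible component of
  a singular fiber has positive genus;
\item $h=1$, and every singular fiber is a sphere with one double
  point.
\end{itemize}
In the first case, $\beta$ will vanish near the critical points.  In
the second case the singular fibers do not have enough cohomology for
this, and we let the class of $\beta$ degenerate along them instead.

\subsection{The contact form on the base}

Since $B$ has positive genus, there are closed $1$--forms $u_0,v_0$ on
$B$ that vanish near the critical values and satisfy
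$\int_Bu_0\wedge v_0=-1$.  Let $w=x+iy$ be the given coordinate at a
critical value.  Choose an area form $\nu$ of total area $1$ that
equals $dx\wedge dy$ near each critical value.  Let $\gamma_0$ be a
primitive of $\nu+u_0\wedge v_0$ that equals
$\frac12(x\,dy-y\,dx)$ there.  The form
\begin{equation*}
  \alpha=d\theta+\delta\,(\cos\theta\;u_0+\sin\theta\;v_0)
  +\delta^2\,\gamma_0
\end{equation*}
satisfies $\alpha\wedge d\alpha=\delta^2\,d\theta\wedge\nu+O(\delta^3)$.
So for small $\delta>0$ it is a contact form that is
$C^\infty$--close to $d\theta$.  We fix $\delta$.

Let $K\subset N$ be the union of the circles over the critical values.
Near $K$,
\begin{equation*}
  \alpha=d\theta+\frac{\delta^2}2\,(x\,dy-y\,dx)
  \qquad\text{and}\qquad R=\partial_\theta\;,
\end{equation*}
and we choose $J$ such that $dw|_\xi$ is complex linear there.  At a
regular point of $\pi$, the reduction of $\omega$ is a positive
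multiple of $\nu$, and so it dominates $\xi$.

By Proposition~\ref{prop:domination}, it is now enough to find $\beta$
and $\gamma$ on $Y$ with the following two properties.
\begin{itemize}
\item[(a)] $\Theta(\beta,\gamma)>0$ at all regular points of $\pi$.
\item[(b)] On a fixed neighborhood of the critical circles,
  $\alpha_\epsilon$ is contact and its kernel is dominated by $\omega$
  for all small $\epsilon>0$.
\end{itemize}

\subsection{Fibers of genus at least two}

Around each critical point choose small concentric coordinate balls
$U''\Subset U'\Subset U$.  Over a sufficiently small disk $\Delta$
around the critical value, the fibration is trivial outside $U''$.
Let $C^\circ$ denote the fiber of this trivial fibration.  It has one
or two components, each of positive genus.  Choose closed $1$--forms
$u,v$ on $C^\circ$ such that $-\int u\wedge v>0$ on each component,
and such that their pull-backs to $\Delta\times C^\circ$ vanish on
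$U$.  For example, take forms dual to a pair of curves meeting once in
each component.  Extend these pull-backs by zero over $U''$.

Over the punctured disks, $u$ and $v$ define flat sections of $H$ with
$\Omega(u,v)>0$.  The space of pairs of vectors in $\R^{2h}$ with
positive symplectic product is homotopy equivalent to $\S^{2h-1}$,
which is simply connected.  Hence the pair of sections extends over
the rest of $B$.  By Remark~\ref{rem:patching} we may regard $u,v$ as
vertically closed $1$--forms on all of $F$.

Take functions $s_k\colon N\to\C$ as in Theorem~\ref{thm:IMP} for the
trivial line bundle, and put
\begin{equation*}
  \beta=(\re s_k)\,u+(\im s_k)\,v\;.
\end{equation*}
Apply Propositions~\ref{prop:average} and~\ref{prop:positive} to the
closed fibers outside the disks $\Delta$, and to each component of
$C^\circ$ over these disks.  For large $k$, the integral of $Q_\beta$
is then positive over every regular fiber and over every component of
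$C^\circ$.  We fix such a $k$.

Over $N\setminus K$, Proposition~\ref{prop:average} provides $\gamma$.
Over $\Delta\times\S^1$, choose a smooth family of $2$--forms
$\nu'\ge0$ on $C^\circ$ that vanish near the boundary, are positive
outside $U'$, and have the same integral as $Q_\beta$ over each
component.  Then $\nu'-Q_\beta=d\gamma_1$ on the fibers, for a
$1$--form $\gamma_1$ that vanishes on a neighborhood of
$\overline{U''}$.  Let $\lambda$ be a $1$--form with support in $U$
that is a primitive of the standard K\"ahler form on $U'$, and put
$\gamma=\gamma_1+c\lambda$.  On the fibers we have
\begin{equation*}
  Q_\beta+d\gamma=\nu'+c\,d\lambda\;.
\end{equation*}
This is positive in $U'$, because the fibers are complex curves there,
and it is positive outside $U'$ if $c>0$ is small.  Glue the local
choices of $\gamma$ by Remark~\ref{rem:patching}, using only the last
one near $K$.  This gives~(a).

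Near a critical circle we have $\beta=0$ and $\gamma=c\lambda$.  Thus
$\alpha_\epsilon-d\theta$ is pulled back from $F$, and
\begin{equation*}
  d\alpha_\epsilon=\delta^2\,\pi^*(dx\wedge dy)+\epsilon^2c\,d\lambda
\end{equation*}
is a K\"ahler form in the coordinates $z_1,z_2$.  Near the critical
point $\omega$ tames the same complex structure.  Hence
$d\alpha_\epsilon$ and all forms $\omega+t\,d\alpha_\epsilon$ with
$t\ge0$ are non-degenerate on $F$, and this gives~(b).

\subsection{Fibers of genus one}

\subsubsection{A model near the singular fiber}

Over a small disk $\Delta$ around a critical value, the fibration is
the union of the local model $\{\abs{z_1},\abs{z_2}\le r\}$ and a
product $\Delta\times A$, where $A$ is an annulus.  We can choose the
trivialization such that $z_1$ and $z_2$ are coordinates on $A$ near
its two ends.  Identify $A$ with a cylinder
$\{0\le\re\zeta\le2\}\subset\C/2\pi i\mathbb{Z}$ in such a way that
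$d\zeta=dz_1/z_1$ near the first end and $d\zeta=-dz_2/z_2$ near the
second.  Since $dz_1/z_1=-dz_2/z_2$ on the fibers of the local model,
these forms fit together to a closed complex $1$--form $\eta_w$ on the
fiber over $w\ne0$.  It turns this fiber into a flat torus with
circumference $2\pi$ along the vanishing cycle and length
\begin{equation*}
  \Lambda=\log(1/\abs w)+\text{const}\;.
\end{equation*}
The period of $\eta_w$ over the vanishing cycle is $2\pi i$, and the
period over a dual cycle is $-\log w+\text{const}$.  The periods of
$\re\eta_w$ are $0$ and $\Lambda$.  Comparing periods, we obtain
\begin{equation}\label{eq:GM}
  \nabla[\eta_w]=-\frac{dw}{\Lambda\,w}\,\re[\eta_w]\;.
\end{equation}

Let $g$ be a function of $\re\zeta$ that equals $-\frac12$ near the
first end of $A$ and $\frac12$ near the second, with $0\le g'<1$.
Define a smooth complex $1$--form over $\Delta$ by
\begin{equation*}
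  \eta=\tfrac12\,(z_2\,dz_1-z_1\,dz_2)\ \text{ in the local model,}
  \qquad\eta=w\,d\zeta+g\,dw\ \text{ on $\Delta\times A$}\;.
\end{equation*}
The two expressions agree on the overlaps, and $\eta$ restricts to
$w\,\eta_w$ on the regular fibers.  Its differential is
$dz_2\wedge dz_1$ on the first piece and $dw\wedge(d\zeta-dg)$ on the
second, so that $d\eta\wedge d\bar\eta>0$ everywhere.

\subsubsection{The section $\sigma$}

Over the punctured disk we identify $\C$ with $H$ by
\begin{equation}\label{eq:frame}
  z\longmapsto\re\bigl(z\,w\,[\eta_w]\bigr)\;.
\end{equation}
This turns $\Omega$ into $2\pi\Lambda\abs w^2$ times the standard area
form of $\C$.  Extend the resulting compatible complex structure on
$H$ over all regular values.  The trivializations~\eqref{eq:frame}
then extend $H$ to a complex line bundle $E$ over $N$.  Give $E$ a
Hermitian metric and a unitary connection that are standard in these
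trivializations near $K$.

Near $K$, the functions $\exp(ik\theta-k\delta^2\abs w^2/4)$ are
annihilated by $\bar\partial$.  After multiplication with a fixed
cut-off function they form an asymptotically holomorphic sequence of
sections of $E$.  Theorem~\ref{thm:IMP} gives a sequence $s_k$ that
satisfies~\eqref{eq:transverse} and has $\abs{s_k}\ge3/4$ along $K$.
Let $\sigma$ be $s_k$, regarded as a section of $H$ over
$N\setminus K$.

We claim that $q(\sigma)>0$ on $N\setminus K$ for large $k$.  By
Proposition~\ref{prop:positive}, it is enough to prove this on a
punctured neighborhood of $K$ that does not depend on $k$.  Let $f$ be
the function representing $s_k$ near $K$.  Let $e\in\xi$ be the unit
vector for which $m=dw(e)$ is a positive constant, and put
\begin{equation*}
  p=df(e)+\frac{mf}w\;,\qquad\rho=\frac{\abs f}{\Lambda\,\abs w}\;.
\end{equation*}
Below, $C$ and $c_i$ are positive constants that depend neither on $k$
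nor on the point.  By~\eqref{eq:GM}, in the
trivialization~\eqref{eq:frame} we have
\begin{equation*}
  \nabla_e\sigma=p+O(\rho)\;,\qquad
  \nabla_{Je}\sigma=ip+O(\rho+1)\;,\qquad
  \nabla_R\sigma=ikf+O(\sqrt k)\;.
\end{equation*}
It follows that
\begin{equation}\label{eq:estimate}
  \frac{q(\sigma)}{2\pi\Lambda\abs w^2}\ge
  k\,\abs f^2+\tfrac12\,\abs p^2-C\rho^2-C\sqrt k\;.
\end{equation}

We first check that $k\abs f^2+\abs p^2\ge c_1k$.  This is clear where
$\abs f\ge1/2$.  Where $\abs f<1/2$, we have $\abs w\ge c_2/\sqrt k$,
because $\abs f\ge3/4$ along $K$ and $df|_\xi=O(\sqrt k)$.  At such
points $\abs{df(e)}\le\abs p+C\sqrt k\,\abs f$, and the inequality
follows from~\eqref{eq:transverse}.  Next, the definition of $p$ gives
$m\abs{f/w}\le\abs p+C\sqrt k$.  Hence
\begin{equation*}
  \rho^2\le\frac C{\Lambda^2}\,\bigl(k\abs f^2+\abs p^2\bigr)\;.
\end{equation*}
Since $\Lambda\to\infty$ as $w\to0$, the right hand side
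of~\eqref{eq:estimate} is at least $c_1k/4-C\sqrt k$ on a fixed
punctured neighborhood of $K$.  This proves the claim, and we fix a
large $k$.

\subsubsection{The forms $\beta$ and $\gamma$}

Over a neighborhood of $K$ put $\beta=\re(f\eta)$.  This is a smooth
vertically closed form that represents $\sigma$ on the regular fibers.
Using Remark~\ref{rem:patching}, extend it to a vertically closed form
on $Y$ that represents $\sigma$.

Let us compute $\Theta(\beta,0)$ along the singular fibers.  At the
critical points $\eta=0$, and at the other points of these fibers
$\eta$ is a multiple of $dw$.  Hence $\beta\wedge da=0$ there.  The
term $\re(df\wedge\eta)$ of $d\beta$ does not contribute to
$a\wedge(d\beta)^2$.  Indeed, it vanishes at the critical points, and
at the other points every product containing it has four factors
pulled back from the $3$--manifold $N$.  We are left with
\begin{equation*}
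  \Theta(\beta,0)=\tfrac12\,a\wedge\bigl(\re(f\,d\eta)\bigr)^2
  =\tfrac14\,\abs f^2\,d\theta\wedge d\eta\wedge d\bar\eta>0\;.
\end{equation*}
So we can take $\gamma=0$ over a small neighborhood of $K$, and use
Proposition~\ref{prop:average} over $N\setminus K$.  After gluing,
$\Theta(\beta,\gamma)>0$ on all of $Y$, including the critical
circles.  This gives~(a), and by~\eqref{eq:expansion} the form
$\alpha_\epsilon$ is contact on $Y$ for small $\epsilon>0$.

For the rest of~(b), divide by a volume form and write
$\alpha_\epsilon\wedge(\omega+t\,d\alpha_\epsilon)^2=p_0+2p_1t+p_2t^2$.
For small $\epsilon$ we have $p_0\ge c_3$ and $p_2\ge c_3\epsilon^2$
with some $c_3>0$, and
\begin{equation*}
  p_1=a\wedge\omega\wedge da
  +\epsilon\,\bigl(a\wedge\omega\wedge d\beta
  +\beta\wedge\omega\wedge da\bigr)+O(\epsilon^2)\;.
\end{equation*}
The first term is non-negative, because $\omega$ is positive on the
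fibers.  The coefficient of $\epsilon$ vanishes on the critical
circles: there $\beta=0$, the form $\omega$ has type $(1,1)$, and
$d\beta=\re(f\,dz_2\wedge dz_1)$.  Therefore $p_1\ge-c_3\epsilon/2$ on
a fixed neighborhood of these circles for all small $\epsilon$.  On
this neighborhood
\begin{equation*}
  p_0+2p_1t+p_2t^2\ge c_3\,(1-\epsilon t+\epsilon^2t^2)>0
  \qquad\text{for $t\ge0$}\;,
\end{equation*}
which gives~(b).

\subsection{End of the proof}

In both cases $\ker\alpha_\epsilon$ is a contact structure dominated
by $\omega$.  Choosing first $\delta$ and then $\epsilon$ small, we
make $\alpha_\epsilon$ arbitrarily $C^\infty$--close to $d\theta$.
This proves $(1)\Rightarrow(2)$.  Finally, every boundary component of
$F\times\Sigma$ is a copy of $F\times\S^1$ on which a product
symplectic form restricts to $\omega$, so $F\times\Sigma$ is a weak
filling.\qed

\end{document}
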